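\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\rr{{\mathbb R}}
\def\P{{\mathbb P}}
\def\cS{{\mathcal S}}
\def\cR{{\mathcal R}}
\def\cO{{\mathcal O}}
\def\cH{{\mathcal H}}
\def\cB{{\mathcal B}}
\def\cN{{\mathcal N}}
\def\fH{{\mathfrak H}}
\def\fM{{\mathfrak M}}
\def\e{{\rm e}}
\def\i{{\rm i}}
\def\d{{\rm d}}
\def\tr{{\rm tr}}
\def\Dom{{\rm Dom}}
\def\one{{\mathbf 1}}

\begin{document}
\title{Counting statistics, unitary cocycles,\\ and return to equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract.}
We consider a finite quantum system $\cS$ relaxing to equilibrium in contact with an
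infinite thermal reservoir $\cR$. Jak\v{s}i\'c, Panangaden, Panati and Pillet proved that
the Full Counting Statistics of the energy gained by $\cS$ and of the energy lost by $\cR$
have the same limit when time goes to infinity and then the coupling goes to zero. We give
a short proof of their theorem. The cocycle identity for the interaction picture propagator
turns the characteristic function of the reservoir statistics into the autocorrelation
function of a single unitary, to which the mixing hypothesis applies directly. The proof
needs no analytic continuation, and it removes the regularity assumption on the interaction.
\par}

\section{Introduction}

When a small system $\cS$ thermalizes in weak contact with a reservoir $\cR$, the first law
of thermodynamics says that $\cS$ gains, on average, the energy that $\cR$ loses. In quantum
mechanics each of these two amounts is random: it is the difference between the outcomes
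of two energy measurements, made at times $0$ and $t$. Its law is known as the Full Counting
Statistics (FCS); see \cite{LL,JOPP}. We write $\P_{\cS,\lambda,t}$ and $\P_{\cR,\lambda,t}$
for the two laws, $\lambda$ being the coupling constant.

Jak\v{s}i\'c, Panangaden, Panati and Pillet \cite[Theorem~4.2]{JPPP} extended the first law
from the averages to the distributions:
\begin{equation}\label{firstlaw}
\lim_{\lambda\to0}\lim_{t\to\infty}\P_{\cR,\lambda,t}
=\lim_{\lambda\to0}\lim_{t\to\infty}\P_{\cS,\lambda,t}.
\end{equation}
They assume that the coupled system is mixing and that the interaction $V$ is differentiable
along the reservoir dynamics. Their proof studies the Laplace transform of
$\P_{\cR,\lambda,t}$ in a complex strip. On the middle line of the strip they express it
through the standard Liouvillean and let $t\to\infty$. Vitali's theorem spreads the
convergence to the open strip. A derivative bound, which uses the regularity of $V$, carries
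it to the boundary, and a further analytic continuation identifies the limit $\lambda\to0$.
A detailed account is the subject of Panangaden's thesis \cite{Pa}. Both works also report
a considerably simpler proof, with convergence of all moments, under the stronger assumption
that $V$ is analytic.

Our proof stays with the characteristic function. It rests on the formula
\begin{equation}\label{key}
\int_\rr\e^{\i\gamma\varsigma}\,\d\P_{\cR,\lambda,t}(\varsigma)
=\omega\big(\Gamma_\lambda(\gamma)^\ast\,\tau_\lambda^t(\Gamma_\lambda(\gamma))\big),
\qquad\gamma\in\rr.
\end{equation}
Here $\omega$ is the initial state, $\tau_\lambda$ is the coupled dynamics, and
$\Gamma_\lambda$ is the unitary cocycle relating $\tau_\lambda$ to the dynamics of the
reservoir alone. The point is that the cocycle is evaluated at the Fourier variable $\gamma$,
and so does not move with $t$. By mixing, the right-hand side factorizes as $t\to\infty$.
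As $\lambda\to0$, $\Gamma_\lambda(\gamma)$ tends to $\e^{\i\gamma H_\cS}$, where $H_\cS$ is
the Hamiltonian of $\cS$, and \eqref{firstlaw} follows. No regularity of $V$ is needed.

The ingredients have precedents. The closest is the work of Benoist, Jak\v{s}i\'c, Panati,
Pautrat and Pillet \cite{BJPPP}, itself inspired by \cite{AGMT}. They commute real
exponentials of the total Hamiltonian through the dynamics to bound exponential moments of
the FCS uniformly in time. Benoist, Panati and Raqu\'epas \cite{BPR} prove such uniform
bounds in the algebraic setting, and remark that their regularity conditions become irrelevant
in the above double limit. Formula \eqref{key} is a unitary version of the rearrangement
in \cite{BJPPP}; our contribution is the observation that it proves \eqref{firstlaw}. The
idea that the characteristic function of heat factorizes once a system has forgotten its
initial state is familiar in physics \cite{Fo,CQQ}. Finally, Lemma~\ref{cov} below is a
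standard identity, also used in \cite{JPPP}; we include its proof.

Section~\ref{setting} describes the model, and Section~\ref{result} defines the two FCS and
states the theorem. Section~\ref{motivation} explains \eqref{key} for a finite reservoir.
The proofs are in Section~\ref{proofs}, and the textbook results they use are stated in
Appendix~\ref{standard}.

\section{Setting and assumptions}\label{setting}

The model is that of \cite{JPPP}. The system $\cS$ has a finite dimensional Hilbert space
$\cH_\cS$ and a Hamiltonian with spectral resolution $H_\cS=\sum_e eP_e$. Its initial state
$\rho_\cS$ is arbitrary, and its Gibbs state at inverse temperature $\beta>0$ is
$\omega_\cS=\e^{-\beta H_\cS}/\tr(\e^{-\beta H_\cS})$. States of $\cS$ are identified with
their density matrices. The reservoir is given by a unital $C^\ast$-algebra $\cO_\cR$, a
strongly continuous group $\tau_\cR^t=\e^{t\delta_\cR}$ of $\ast$-automorphisms, and a
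$(\tau_\cR,\beta)$-KMS state $\omega_\cR$. On $\cO=\cB(\cH_\cS)\otimes\cO_\cR$ we consider the
positive functionals
\[
\omega=\rho_\cS\otimes\omega_\cR,\qquad
\omega_0=\omega_\cS\otimes\omega_\cR,\qquad
\eta=\tr\otimes\omega_\cR.
\]
Identity factors are suppressed. Thus $\tau_\cR$ acts on $\cO$, where it fixes
$\cB(\cH_\cS)$ pointwise and leaves these three functionals invariant.

Let $V=V^\ast\in\cO$ and $\lambda\in\rr$. The coupled dynamics $\tau_\lambda$ has the generator
\[
\delta_\lambda=\delta_\cR+\i[H_\cS+\lambda V,\,\cdot\,].
\]
We regard it as a bounded perturbation of $\tau_\cR$, with $H_\cS$ included in the
perturbation. By Theorem~\ref{dyson}, the solution of
\begin{equation}\label{ode}
\partial_s\Gamma_\lambda(s)=\i\Gamma_\lambda(s)\big(H_\cS+\lambda\tau_\cR^s(V)\big),
\qquad\Gamma_\lambda(0)=\one,
\end{equation}
is a norm differentiable family of unitaries in $\cO$ such that
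\begin{equation}\label{cocycle}
\tau_\lambda^t(A)=\Gamma_\lambda(t)\tau_\cR^t(A)\Gamma_\lambda(t)^\ast,\qquad
\Gamma_\lambda(t+s)=\Gamma_\lambda(t)\tau_\cR^t(\Gamma_\lambda(s)).
\end{equation}

Let $(\fH_\cR,\pi_\cR,\Omega_\cR)$ be the GNS triple of $\omega_\cR$. Let $\fH_\cS$ be
$\cB(\cH_\cS)$ with the Hilbert--Schmidt inner product, and $\pi_\cS$ the action of
$\cB(\cH_\cS)$ on it by left multiplication. The GNS representation of $\omega_0$ is
$\pi=\pi_\cS\otimes\pi_\cR$, acting on $\fH=\fH_\cS\otimes\fH_\cR$. The standard vector
representatives of $\omega$ and $\eta$ are
\[
\Omega=\rho_\cS^{1/2}\otimes\Omega_\cR,\qquad\Omega_\eta=\one\otimes\Omega_\cR.
\]
Set $\fM=\pi(\cO)''$, and let $\cN$ be the set of functionals $A\mapsto\tr(\rho\,\pi(A))$
with $\rho\geq0$ of trace class on $\fH$. An element of $\cN$ is identified with its unique
normal extension to $\fM$.

Let $\omega_\lambda\in\cN$ be the $(\tau_\lambda,\beta)$-KMS state obtained by perturbing
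$\omega_0$ (Theorem~\ref{araki}). It satisfies
\begin{equation}\label{cont}
\lim_{\lambda\to0}\|\omega_\lambda-\omega_0\|=0.
\end{equation}
Our only hypothesis is the mixing assumption of \cite{JPPP}.

\begin{quote}
{\bf Assumption (M)} For some $\lambda_0>0$ and all $0<|\lambda|<\lambda_0$,
\[
\lim_{t\to\infty}\zeta(\tau_\lambda^t(A))=\omega_\lambda(A)
\]
for every state $\zeta\in\cN$ and every $A\in\cO$.
\end{quote}

\section{The first law for the counting statistics}\label{result}

Measuring $H_\cS$ at times $0$ and $t$ produces an energy increase with law
\[
\P_{\cS,\lambda,t}(S)=\sum_{e'-e\in S}
(P_e\rho_\cS P_e\otimes\omega_\cR)(\tau_\lambda^t(P_{e'})).
\]
The sum is finite, so {\bf (M)} and \eqref{cont} give
\[
\P_\cS(S):=\lim_{\lambda\to0}\lim_{t\to\infty}\P_{\cS,\lambda,t}(S)
=\sum_{e'-e\in S}\rho_\cS(P_e)\,\omega_\cS(P_{e'}).
\]
This measure has the characteristic function
\begin{equation}\label{chiS}
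\chi_\cS(\gamma)=\omega(\e^{-\i\gamma H_\cS})\,\omega_0(\e^{\i\gamma H_\cS}).
\end{equation}

The FCS of the reservoir is defined through relative modular operators. For $\zeta\in\cN$
with standard vector representative $\Omega_\zeta$, one sets $\Delta_{\zeta|\eta}=T^\ast T$,
where $T$ is the closure of the map $A\Omega_\eta\mapsto A^\ast\Omega_\zeta$, $A\in\fM$.
In other words, $\Delta_{\zeta|\eta}$ is the unique non-negative self-adjoint operator
that has $\fM\Omega_\eta$ as a form core and satisfies
\begin{equation}\label{form}
\|\Delta_{\zeta|\eta}^{1/2}A\Omega_\eta\|^2=\zeta(AA^\ast),\qquad A\in\fM.
\end{equation}
We abbreviate $\Delta_{\eta|\eta}$ to $\Delta_\eta$.

\begin{definition}[\cite{JPPP}]\label{defR}
$\P_{\cR,\lambda,t}$ is the spectral measure of
$\beta^{-1}\log\Delta_{\eta\circ\tau_\lambda^{-t}|\eta}$ in the vector $\Omega$.
\end{definition}

\begin{theorem}\label{main}
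Under Assumption {\bf (M)}, the weak limit
$\P_{\cR,\lambda}=\lim_{t\to\infty}\P_{\cR,\lambda,t}$ exists for $0<|\lambda|<\lambda_0$.
The weak limit $\P_\cR=\lim_{\lambda\to0}\P_{\cR,\lambda}$ also exists, and
\[
\P_\cR=\P_\cS.
\]
\end{theorem}

This is \cite[Theorem~4.2]{JPPP} without its Assumption {\bf (A)}, namely
$V\in\Dom(\delta_\cR)$. The same argument gives the following complements. Parts (2) and (3)
contain the two variants mentioned in \cite[Remark~4.3]{JPPP}.

\begin{proposition}\label{more}\leavevmode
\begin{enumerate}
\item[\rm(1)] Under {\bf (M)}, for $0<|\lambda|<\lambda_0$, $\P_{\cR,\lambda}$ is the law of
$E'-E$, where $E$ and $E'$ are independent and have the characteristic functions
$\omega(\Gamma_\lambda(\gamma))$ and $\omega_\lambda(\Gamma_\lambda(\gamma))$.
\item[\rm(2)] If the limit in {\bf (M)} holds only in the Ces\`aro sense, then
Theorem~\ref{main} holds for the averages $t^{-1}\int_0^t\P_{\cR,\lambda,s}\,\d s$.
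\item[\rm(3)] Assume {\bf (M)} and $V\in\bigcap_k\Dom(\delta_\cR^k)$; the latter holds if $V$
is analytic for $\tau_\cR$. Then every moment of $\P_{\cR,\lambda,t}$ converges to the
corresponding moment of $\P_\cS$ as $t\to\infty$ and then $\lambda\to0$.
\end{enumerate}
\end{proposition}

\section{Motivation of formula (\ref{key})}\label{motivation}

This section is not used in the proofs. Take a finite dimensional reservoir with Hamiltonian
$H_\cR$, and let $H_\lambda=H_\cR+H_\cS+\lambda V$. Then
$\Gamma_\lambda(s)=\e^{\i sH_\lambda}\e^{-\i sH_\cR}$. Since the initial density matrix
commutes with $H_\cR$, the decrease of $H_\cR$ between two measurements has the characteristic
function $\omega(\e^{\i\gamma H_\cR}\tau_\lambda^t(\e^{-\i\gamma H_\cR}))$. Conservation of
energy says that $\tau_\lambda^t$ fixes $\e^{\i\gamma H_\lambda}$. Hence
\[
\e^{\i\gamma H_\cR}\,\tau_\lambda^t(\e^{-\i\gamma H_\cR})
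=\e^{\i\gamma H_\cR}\e^{-\i\gamma H_\lambda}\,
\tau_\lambda^t(\e^{\i\gamma H_\lambda}\e^{-\i\gamma H_\cR})
=\Gamma_\lambda(\gamma)^\ast\,\tau_\lambda^t(\Gamma_\lambda(\gamma)).
\]
For an infinite reservoir the two Hamiltonians are no longer observables, but
$\Gamma_\lambda(\gamma)$ still belongs to $\cO$.

\section{Proofs}\label{proofs}

\subsection{Preliminaries}

Up to normalization, $\eta$ is a $(\tau_\cR,\beta)$-KMS state on $\cO$ with GNS triple
$(\fH,\pi,\Omega_\eta)$. Define $L_\cR$ by
$\e^{\i sL_\cR}\pi(A)\Omega_\eta=\pi(\tau_\cR^s(A))\Omega_\eta$. Then
\begin{equation}\label{L}
\Delta_\eta=\e^{-\beta L_\cR},\qquad
\e^{\i sL_\cR}\pi(A)\e^{-\i sL_\cR}=\pi(\tau_\cR^s(A)),\qquad
\e^{\i sL_\cR}\Omega=\Omega.
\end{equation}
The first two relations are Theorem~\ref{kms}. The third holds because
$\Omega=\pi(\rho_\cS^{1/2})\Omega_\eta$ and $\tau_\cR$ fixes $\rho_\cS^{1/2}$.

\begin{lemma}\label{cov}
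With $U=\pi(\Gamma_\lambda(t))$, one has
$\Delta_{\eta\circ\tau_\lambda^{-t}|\eta}=U\Delta_\eta U^\ast$.
\end{lemma}

\begin{proof}
By \eqref{cocycle},
$\tau_\lambda^{-t}(A)=\tau_\cR^{-t}(\Gamma_\lambda(t)^\ast A\Gamma_\lambda(t))$. As $\eta$ is
$\tau_\cR$-invariant, $\eta\circ\tau_\lambda^{-t}$ is the normal functional
$\eta(U^\ast\,\cdot\,U)$. For $A\in\fM$, two applications of \eqref{form} give
\[
\|\Delta_{\eta\circ\tau_\lambda^{-t}|\eta}^{1/2}A\Omega_\eta\|^2
=\eta(U^\ast AA^\ast U)=\|\Delta_\eta^{1/2}U^\ast A\Omega_\eta\|^2.
\]
So the quadratic forms of the two operators agree on $\fM\Omega_\eta=U\fM\Omega_\eta$, which
is a form core for both.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $\chi_{\lambda,t}$ be the characteristic function of $\P_{\cR,\lambda,t}$, and write
$\Gamma$ for $\Gamma_\lambda$.

\medskip\noindent{\bf Step 1: exchanging $t$ and $\gamma$.}
Definition~\ref{defR}, Lemma~\ref{cov} and \eqref{L} give
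\[
\chi_{\lambda,t}(\gamma)=\langle\Omega|U\e^{-\i\gamma L_\cR}U^\ast\Omega\rangle
=\omega\big(\tau_\cR^\gamma(\Gamma(t))\,\Gamma(t)^\ast\big).
\]
Using \eqref{cocycle}, we expand $\Gamma(\gamma+t)=\Gamma(t+\gamma)$ in both orders:
\[
\Gamma(\gamma)\,\tau_\cR^\gamma(\Gamma(t))
=\Gamma(t)\,\tau_\cR^t(\Gamma(\gamma))
=\tau_\lambda^t(\Gamma(\gamma))\,\Gamma(t).
\]
Multiply by $\Gamma(\gamma)^\ast$ on the left and by $\Gamma(t)^\ast$ on the right, and apply
$\omega$. The result is \eqref{key}:
\[
\chi_{\lambda,t}(\gamma)=\omega\big(\Gamma(\gamma)^\ast\,\tau_\lambda^t(\Gamma(\gamma))\big).
\]

\medskip\noindent{\bf Step 2: $t\to\infty$.}
Let $0<|\lambda|<\lambda_0$ and $B\in\cO$. By polarization, the functional
$A\mapsto\omega(B^\ast A)=\langle\pi(B)\Omega|\pi(A)\Omega\rangle$ is a linear combination of
vector states, which belong to $\cN$. Taking $A=\one$ shows that the coefficients sum to
$\omega(B^\ast)$. Hence {\bf (M)} implies
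\begin{equation}\label{mix}
\lim_{t\to\infty}\omega(B^\ast\tau_\lambda^t(A))=\omega(B^\ast)\,\omega_\lambda(A),
\qquad A,B\in\cO.
\end{equation}
With $A=B=\Gamma(\gamma)$ we obtain
\begin{equation}\label{chilambda}
\chi_\lambda(\gamma):=\lim_{t\to\infty}\chi_{\lambda,t}(\gamma)
=\omega(\Gamma(\gamma)^\ast)\,\omega_\lambda(\Gamma(\gamma)).
\end{equation}
This is continuous in $\gamma$. By L\'evy's continuity theorem, $\P_{\cR,\lambda,t}$ converges
weakly to a probability measure $\P_{\cR,\lambda}$ with characteristic function $\chi_\lambda$.

\medskip\noindent{\bf Step 3: $\lambda\to0$.}
By \eqref{ode}, the derivative of $\Gamma(s)\e^{-\i sH_\cS}$ is
$\i\lambda\Gamma(s)\tau_\cR^s(V)\e^{-\i sH_\cS}$, which has norm $|\lambda|\,\|V\|$. Therefore
$\|\Gamma(\gamma)-\e^{\i\gamma H_\cS}\|\leq|\lambda\gamma|\,\|V\|$. The factors in \eqref{chiS}
and \eqref{chilambda} all have modulus at most $1$, so
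\[
|\chi_\lambda(\gamma)-\chi_\cS(\gamma)|
\leq2|\lambda\gamma|\,\|V\|+\|\omega_\lambda-\omega_0\|.
\]
By \eqref{cont}, the right-hand side tends to $0$ as $\lambda\to0$. L\'evy's theorem now shows
that $\P_{\cR,\lambda}$ converges weakly to $\P_\cS$.\qed

\subsection{Proof of Proposition \ref{more}}

(1) By \eqref{cocycle}, $\Gamma(r)^\ast\Gamma(s)=\tau_\cR^r(\Gamma(s-r))$ and
$\Gamma(s)\Gamma(r)^\ast=\tau_\lambda^r(\Gamma(s-r))$. Since $\omega$ is $\tau_\cR$-invariant
and $\omega_\lambda$ is $\tau_\lambda$-invariant,
\[
\omega(\Gamma(s-r))=\omega(\Gamma(r)^\ast\Gamma(s)),\qquad
\omega_\lambda(\Gamma(s-r))=\omega_\lambda(\Gamma(s)\Gamma(r)^\ast).
\]
Thus $\omega\circ\Gamma$ and $\omega_\lambda\circ\Gamma$ are positive definite. They are
continuous and equal to $1$ at the origin, so they are characteristic functions by Bochner's
theorem. The claim follows from \eqref{chilambda}.

\medskip\noindent
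(2) The averaged measure has the characteristic function
$t^{-1}\int_0^t\chi_{\lambda,s}\,\d s$. Step~2 applies with Ces\`aro limits and gives the same
function $\chi_\lambda$. Step~3 is unchanged.

\medskip\noindent
(3) The map $s\mapsto\tau_\cR^s(V)$ is smooth in norm, and hence so is $\Gamma_\lambda$.
Repeated differentiation of \eqref{ode} shows that
$G_k(\lambda)=\partial_s^k\Gamma_\lambda(s)|_{s=0}$ is a polynomial in $\lambda$ with
coefficients in $\cO$, and that $G_k(0)=(\i H_\cS)^k$. By \eqref{key}, $\chi_{\lambda,t}$ is
smooth. So $\P_{\cR,\lambda,t}$ has moments of all orders, and
\[
\i^n\int_\rr\varsigma^n\,\d\P_{\cR,\lambda,t}(\varsigma)
=\sum_{k=0}^n\binom nk\,
\omega\big(G_k(\lambda)^\ast\,\tau_\lambda^t(G_{n-k}(\lambda))\big).
\]
By \eqref{mix} and \eqref{cont}, the iterated limit of the right-hand side is
\[
\sum_{k=0}^n\binom nk\,\omega\big((-\i H_\cS)^k\big)\,\omega_0\big((\i H_\cS)^{n-k}\big)
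=\chi_\cS^{(n)}(0),
\]
which is $\i^n$ times the $n$-th moment of $\P_\cS$.\qed

\appendix
\section{Summary of the standard results used}\label{standard}

Below, $\tau^t=\e^{t\delta}$ is a strongly continuous group of $\ast$-automorphisms of a
unital $C^\ast$-algebra $\cO$, and $W=W^\ast\in\cO$. The first result is the usual interaction
picture, constructed by the Dyson series.

\begin{theorem}[{\cite[Proposition~5.4.1]{BR}}]\label{dyson}
The equation $\partial_t\Gamma(t)=\i\Gamma(t)\tau^t(W)$, $\Gamma(0)=\one$, has a unique norm
differentiable solution in $\cO$. It is unitary and satisfies
$\Gamma(t+s)=\Gamma(t)\tau^t(\Gamma(s))$. The group generated by $\delta+\i[W,\,\cdot\,]$ is
$\tau_W^t(A)=\Gamma(t)\tau^t(A)\Gamma(t)^\ast$.
\end{theorem}

\begin{theorem}[{\cite[Corollary~5.3.9 and Theorem~5.3.10]{BR}}]\label{kms}
Let $(\fH,\pi,\Psi)$ be the GNS triple of a $(\tau,\beta)$-KMS state, $\beta>0$. The formula
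$\e^{\i tL}\pi(A)\Psi=\pi(\tau^t(A))\Psi$ defines a strongly continuous unitary group
implementing $\tau$. The vector $\Psi$ is separating for $\pi(\cO)''$, and its modular
operator is $\e^{-\beta L}$.
\end{theorem}

\begin{theorem}[{Araki; see \cite[Section~5.4.1]{BR} and \cite{DJP}}]\label{araki}
Let $\nu$ be a $(\tau,\beta)$-KMS state, with $(\fH,\pi,\Psi)$ and $L$ as above. The vector
$\e^{-\beta(L+\pi(W))/2}\Psi$ is well defined and, once normalized, induces a
$(\tau_W,\beta)$-KMS state $\nu_W$. Moreover, $\|\nu_W-\nu\|\to0$ as $\|W\|\to0$.
\end{theorem}

We apply the last theorem with $\tau=\tau_0$, $\nu=\omega_0$ and $W=\lambda V$. Beyond
defining $\omega_\lambda$, it enters the proof of Theorem~\ref{main} only through
\eqref{cont}, which is already needed to define $\P_\cS$.

We also use three classical facts about characteristic functions \cite[Chapters~2--4]{Lu}.
If the characteristic functions of a sequence of probability measures converge pointwise to a
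function continuous at $0$, then the measures converge weakly to a probability measure with
that characteristic function (L\'evy). We apply this along arbitrary sequences $t_n\to\infty$
and $\lambda_n\to0$. A continuous positive definite function equal to $1$ at $0$ is a
characteristic function (Bochner). If a characteristic function $\chi$ is smooth, then all
moments exist and the $n$-th one is $\i^{-n}\chi^{(n)}(0)$. The last two facts are needed only
for Proposition~\ref{more}.

\end{document}
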